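\documentclass{epl2}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}

\title{Exact Kibble-Zurek dynamics beyond saturation in an array of coupled binary Bose condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{Quantitative predictions of Kibble-Zurek defect numbers in classical fields usually count the zeros of a linearly amplified field and assume that the nonlinearity freezes them. We solve the nonlinear stage for an array of coupled binary Bose condensates. Starting from the full discrete Gross-Pitaevskii equation, we prove a limit theorem for slow quenches with weak noise. It gives the bifurcation delay and the domain number, including amplitudes and logarithmic factors, and the spin polarization during any fixed number of oscillations after saturation. The domains do not freeze at saturation. Successive patterns obey the Toda equation and are ratios of Hankel determinants of one Gaussian process. On a long ring, the second oscillation multiplies the mean number of resolved domains by an exactly determined constant, $1.587\ldots$, which is independent of the hopping, the interactions and the noise. The Goldstone mode contributes at leading order: without it the constant would be $1.277\ldots$.}

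\begin{document}
\maketitle

\textbf{Introduction.}\ -\ A system driven through a continuous spontaneous symmetry breaking (SSB) cannot stay adiabatic, and distant regions choose their broken-symmetry states independently. The Kibble-Zurek (KZ) mechanism~\cite{Kibble,Zurek} relates the resulting defect density to the critical exponents $\nu$ and $z$. Coupled binary Bose-Einstein condensates (BECs) offer a nearly dissipationless realization~\cite{Sabbatini,Nicklas,Cominotti}. For an array of such condensates, Xu \textit{et al.}~\cite{Xu} found numerically that the domain number and the bifurcation delay scale with the quench time as $\tau_Q^{-b_1}$ and $\tau_Q^{-b_2}$, with $b_1=0.340\pm0.035$ and $b_2=0.670\pm0.004$. They inferred $\nu\approx1/2$ and $z\approx1$.

Several approaches go beyond exponents. Amplitudes, and in some cases logarithmic factors, have been calculated from linearized field equations~\cite{Lythe,Moro,Saito,Mukho}. Nonlinear time evolution has been analyzed for a uniform order parameter~\cite{Suzuki,Sinitsyn}, and defect statistics have been modeled by binomial or Poisson laws~\cite{Gomez,Patra}. For the overdamped Allen-Cahn equation with constant coefficients, Hairer, L\^e and Rosati proved that interfaces form on the nodal set of a Gaussian field~\cite{Hairer}. Without damping, however, the order parameter overshoots and returns towards zero. Simulations show that the number of zeros then rises again~\cite{Antunes,Moro}. Moro and Lythe called this ``bounce back'', attributed it to recrossing of the potential barrier, and estimated its period~\cite{Moro}. To our knowledge, neither the number nor the positions of the additional walls have been calculated, and the KZ law for these condensates has not been derived from their nonlinear equation of motion.

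In this Letter, we solve both problems for the lattice model of ref.~\cite{Xu}, in the limit of slow quenches and weak noise. We prove that $b_1=1/3$ and $b_2=2/3$, find the amplitudes and logarithmic factors, and obtain the polarization in closed form during each of the first oscillations after saturation. The Gaussian count of refs.~\cite{Lythe,Moro} is asymptotically exact in the first oscillation. In the second it is too small by a universal factor, which we calculate.

\textbf{Model.}\ -\ We take a ring of $L$ sites with $\bar n$ atoms per site and the mean-field Hamiltonian ($\hbar=1$)
\begin{align}
H=\sum_l\Big\{&-J\sum_{i=1,2}(\psi_{l,i}^*\psi_{l+1,i}+\mathrm{c.c.})-\frac{\Omega}{2}(\psi_{l,1}^*\psi_{l,2}+\mathrm{c.c.})\nonumber\\
&+\frac g2(|\psi_{l,1}|^4+|\psi_{l,2}|^4)+g_{12}|\psi_{l,1}\psi_{l,2}|^2\Big\},
\end{align}
with $J>0$ and $g_{12}>g>0$. This is the symmetric case simulated in ref.~\cite{Xu}. The fields obey the discrete Gross-Pitaevskii equation (DGPE) $i\dot\psi=\partial H/\partial\psi^*$. The spin polarization is $\rho_l=(|\psi_{l,1}|^2-|\psi_{l,2}|^2)/(|\psi_{l,1}|^2+|\psi_{l,2}|^2)$.

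\textbf{Static Spontaneous Symmetry Breaking.}\ -\ The unpolarized state loses stability at $\Omega_c=(g_{12}-g)\bar n$. We measure time in units of $1/\Omega_c$ and put $\varepsilon=1-\Omega/\Omega_c$, $j=J/\Omega_c$ and $c^2=(g_{12}+g)/(g_{12}-g)>1$. Write
\[
\psi_{l,1}+\psi_{l,2}=\sqrt{2\bar n}\,a_le^{i\Theta_l},\qquad
\psi_{l,1}-\psi_{l,2}=\sqrt{2\bar n}\,\zeta_le^{i\Theta_l},
\]
with $a_l>0$ and $\zeta_l=p_l+iq_l$. Let $\chi=a^2+|\zeta|^2-1$ be the density deviation and $V=\nabla\Theta$ the phase gradient, where $\nabla f_l=f_{l+1}-f_l$. Then $\rho=2ap/(1+\chi)$, and the DGPE becomes exactly
\begin{equation}\label{exact}
\begin{aligned}
i\dot\zeta&=-j\Delta_V\zeta+(1-\varepsilon+p^2+W)\zeta-a^2p,\\
\dot\chi_l&=I_{l-1}-I_l,\qquad \dot V=\nabla\big(W-\tfrac12c^2\chi+p^2\big).
\end{aligned}
\end{equation}
Here $\Delta_Vf_l=e^{iV_l}f_{l+1}+e^{-iV_{l-1}}f_{l-1}-2f_l$, $W=j\,\mathrm{Re}(\Delta_Va)/a$ and $I_l=2j\,\mathrm{Im}[e^{iV_l}(a_la_{l+1}+\zeta_l^*\zeta_{l+1})]$.

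We use Fourier modes $p_l=L^{-1/2}\sum_kp_ke^{ikl}$, with $k=2\pi m/L$ and $|m|\le L/2$, and set $e_k=4j\sin^2(k/2)$. Linearizing eq.~(\ref{exact}) gives the Higgs (spin) modes
\begin{equation}\label{lin}
\dot p_k=(1-y)q_k,\qquad \dot q_k=yp_k,\qquad y=\varepsilon-e_k,
\end{equation}
and the Goldstone (density) modes, which conserve $(c^2+e_k)|\chi_k|^2+4j|V_k|^2$.

Let $X=(p,q,\chi,V)$ and $U=(\nabla p,q,\chi,V)$. The nonlinear remainder $\mathcal N$ of eq.~(\ref{exact}) does not depend on $\varepsilon$. It is an analytic function of $p_l$ and of $U$ on nearby sites. For $U=0$ it reduces to the term $-2p^3$ in $\dot q$. Hence
\begin{equation}\label{mono}
\text{each monomial of $\mathcal N$ contains a factor of type $p^3$, $pU$ or $UU$.}
\end{equation}

\textbf{Dynamical Spontaneous Symmetry Breaking.}\ -\ The quench is $\varepsilon=t/\tau$, with $\tau=\Omega_c\tau_Q$, and starts at $t=-\tau$. The initial Fourier modes are centered Gaussians, independent apart from the reality condition, with
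\begin{equation}\label{noise}
\langle|p_k|^2\rangle=\eta^2\sqrt{\frac{2+e_k}{1+e_k}},\qquad
\langle|q_k|^2\rangle=\eta^2\sqrt{\frac{1+e_k}{2+e_k}}.
\end{equation}
The modes $\chi_k,V_k$ have variance $O(\eta^2)$ and vanish at $k=0$. The Wigner distribution of the Bogoliubov vacuum has this form, with $\eta^2=1/(4\bar n)$.

We define an amplitude $h$, a length $\xi$ and an amplification exponent $\Lambda$ (the large root) by
\begin{equation}\label{scales}
h=\Big(\frac{3\Lambda}{2\tau}\Big)^{1/3},\qquad \xi=2\sqrt{j\tau h},\qquad \eta^2e^{2\Lambda}=4\sqrt{2\pi}\,h^3\xi .
\end{equation}
We also put
\[
\lambda=\frac{2}{3\Lambda},\qquad \cT=\ln\frac{16}{\lambda},\qquad t_*=\tau h^2,\qquad s=h(t-t_*),\qquad x=\frac l\xi,
\]
so that $\varepsilon=h^2(1+\lambda s)$. The limit studied is
\begin{equation}\label{limit}
\tau\to\infty,\qquad \eta=\tau^{-\alpha},\qquad L=\cL\xi,
\end{equation}
with fixed $j$, $c$, $\cL$ and $\alpha>7/3$, along the values of $\tau$ for which $L$ is an integer. Then $\Lambda=[\alpha-\frac13+o(1)]\ln\tau$. Thus $\lambda\to0$ logarithmically, whereas $h=\tau^{-1/3+o(1)}$.

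The result is expressed through the real Gaussian process
\begin{equation}\label{G}
G(x)=\frac{(2\pi)^{1/4}}{\sqrt{\cL}}\sum_{m\in\mathbb Z}\mathsf g_m\,e^{-(\pi m/\cL)^2+2\pi imx/\cL},
\end{equation}
where the $\mathsf g_m=\mathsf g_{-m}^*$ are standard Gaussians. Its covariance is the periodization of $e^{-x^2/2}$. Set $S(y)=2y/(1+y^2)$, $T_0=1$ and
\begin{equation}\label{hankel}
T_n=(-1)^{n(n-1)/2}e^{nx^2}\det\Big[\partial_x^{\,i+i'}\big(Ge^{-x^2}\big)\Big]_{i,i'=0}^{n-1}.
\end{equation}
For example, $T_1=G$ and $T_2=2G^2+G'^2-GG''$.

\textit{Theorem. In the limit~(\ref{limit}), the initial data and $G$ can be realized on one probability space so that the following holds almost surely. For every $n\ge1$, the solution of the DGPE at time $s=(n-1)\cT+r$ satisfies}
\begin{equation}\label{main}
\frac{\rho_l}{2h}-S\Big(e^r\,\frac{T_n(x)}{T_{n-1}(x)}\Big)\longrightarrow0 .
\end{equation}
\textit{The convergence is uniform for bounded $r$ and for $x$ in compact sets avoiding the zeros of $T_1\cdots T_{n-1}$. It also holds after applying the difference quotient $\xi\nabla$.}

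For $n=1$ no point is excluded. The proof has three steps. Constants $C$ may depend on the realization, but not on $\tau$.

\textit{Step 1: amplification of the noise.} We follow the solution up to the time $t_1$ at which $s=-\cT/2$. By eq.~(\ref{lin}), $P=p_k/\sqrt{1-y}$ obeys
\[
P_{yy}=\big[\tau^2y(1-y)+\tfrac34(1-y)^{-2}\big]P .
\]
Define the smooth variable $\hat y=y+O(y^2)$ by $\hat y\hat y'^2=y(1-y)$. The turning-point theorem (ref.~\cite{Olver}, Chap.~11, Theorem~3.1) gives two solutions approximated by $\hat y'^{-1/2}\mathrm{Ai}(\tau^{2/3}\hat y)$ and $\hat y'^{-1/2}\mathrm{Bi}(\tau^{2/3}\hat y)$. For these solutions and their derivatives, the errors are $O(1/\tau)$ relative to the Airy envelopes, uniformly on $-1-4j\le y\le1/2$. With this accuracy, eq.~(\ref{noise}) yields
\begin{equation}\label{airy}
p_k=\eta\tau^{1/6}\sqrt{\pi(1-y)/\hat y'}\,\big[\mathsf g_m\mathrm{Bi}(\tau^{2/3}\hat y)+\mathsf g'_m\mathrm{Ai}(\tau^{2/3}\hat y)\big].
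\end{equation}
The pair $(\mathsf g_m,\mathsf g_m')$ is a rotation of the normalized initial pair, so it is again standard Gaussian. We choose these variables, and the normalized density modes, to be the same for all $\tau$. Almost surely they are bounded by $C\ln(2+|m|)$. For positive $y$ of order $h^2$, eq.~(\ref{airy}) gives
\begin{equation}\label{grow}
p_k\simeq\eta\,\mathsf g_m\,y^{-1/4}e^{\frac23\tau y^{3/2}},\qquad q_k\simeq\sqrt y\,p_k .
\end{equation}

To control the nonlinearity, introduce $\omega^2=\max(|\varepsilon|,\tau^{-2/3})$ and
\[
|f|_1=L^{-1/2}\sum_m\min(e^{|m|},h^{-1})|f_k|,\qquad \|X\|_t=\omega|p|_1+|U|_1 .
\]
The norm $|\cdot|_1$ is submultiplicative and dominates the maximum norm. By~(\ref{mono}), $\|\mathcal N\|_t\le C\|X\|_t^2/\omega$ as long as $\|X\|_t\ll\omega^2$.

For the linear flow, $\mathcal E=(1-y)|q_k|^2+(e_k+\omega^2)|p_k|^2$ satisfies
\begin{equation}\label{modeE}
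\dot{\mathcal E}\le2(1-y)(\omega^2+\varepsilon)|p_kq_k|+|p_k|^2\,d\omega^2/dt .
\end{equation}
The right side is nonpositive for $t<-\tau^{1/3}$. It is at most $C\tau^{-1/3}\mathcal E$ for $|t|\le\tau^{1/3}$, and at most $(2\sqrt\varepsilon+1/t)\mathcal E$ afterwards. Put
\[
\Phi(t)=\tfrac23\tau\max(\varepsilon,0)^{3/2},\qquad M(t)=h^2e^{\Phi(t)-\Lambda},
\]
so that $M\ge M(0)=\eta\tau^{-1/3+o(1)}$. For $t'\le t\le t_1$, the linear propagator then has norm at most $\tau^{o(1)}M(t)/M(t')$. The factor $\tau^{o(1)}$ can be replaced by $C$ if $t'\ge t_*/2$.

We next bound the linear solution $X^0$. The density modes and the spin modes with $e_k>2h^2$ are never amplified. Together they contribute at most $M_0=C\eta\sqrt L\,h^{-1}\ln L=\eta\tau^{1/2+o(1)}$. The remaining modes have $|m|\le C\lambda^{-1/2}$, so their number and their weights are $\tau^{o(1)}$. By eq.~(\ref{airy}) they contribute at most $M_0+\tau^{o(1)}M$. For $t\ge t_*/2$ this last bound improves to $CM$. Indeed, if $e_k\le\varepsilon/2$, then eq.~(\ref{grow}) applies with $\frac23\tau y^{3/2}\le\Phi-m^2/C$. If $e_k>\varepsilon/2$, the mode is smaller than $M$ by a power of $\tau$.

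As long as $\|X-X^0\|_t\le M(t)$, Duhamel's formula and $\int dt/\omega\le C\tau$ therefore give
\begin{equation}\label{duh}
\frac{\|X-X^0\|_t}{M(t)}\le\tau^{1+o(1)}\Big[\frac{M_0^2}{M(0)}+M(t_*/2)\Big]+\frac Ch\int_{t_*/2}^{t_1}M\,dt'\le C\sqrt\lambda .
\end{equation}
The three terms are $\tau^{7/3-\alpha+o(1)}$, $O(\tau^{1/3}e^{-0.6\Lambda})$ and $O(e^{-\cT/2})$, respectively. These bounds also imply $\|X\|_t\ll\omega^2$. By continuity, eq.~(\ref{duh}) holds up to $t_1$. In particular,
\begin{equation}\label{early}
\max_l|\rho_l|\le Ch\sqrt\lambda\qquad(t\le t_1).
\end{equation}

At $t_1$ we keep the modes with $e^{|m|}\le1/h$. They define smooth functions $u,u_s,\sigma,v$ of $x$ through
\begin{equation}\label{ansatz}
(p,q,\chi,V)=\big(hu,\;h^2u_s,\;h^2\sigma,\;h^2v/(2\sqrt j)\big).
\end{equation}
The discarded modes contribute $O(h^3)$ to $hp$ and $U$ at each site. For fixed $m$, the exponent in eq.~(\ref{grow}) is $\Lambda-\cT/2-(\pi m/\cL)^2+o(1)$. Equations~(\ref{scales}) and~(\ref{duh}) and dominated convergence now give
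\begin{equation}\label{seed}
\frac{u+u_s}{\sqrt\lambda}\to G,\qquad \frac{u-u_s}{\sqrt\lambda}\to0,\qquad \sigma,v=O(\lambda).
\end{equation}
Because of the weight $e^{|m|}$, these relations hold with all $x$-derivatives.

\textit{Step 2: continuum limit.} Let $Y=hl/\sqrt j=2x/\sqrt\lambda$. We evolve the data~(\ref{seed}) with the Klein-Gordon-Zakharov system
\begin{equation}\label{kgz}
\begin{aligned}
u_{ss}-u_{YY}&=(1+\lambda s+\sigma)u-2u^3,\\
\sigma_s=-v_Y,\qquad v_s&=-c^2\sigma_Y+\gamma(u^2)_Y,\qquad \gamma=2 .
\end{aligned}
\end{equation}
Couplings of this type between an Ising field and a phonon are known from equilibrium criticality~\cite{Alberton}. We show that this solution tracks the DGPE on the whole ring for $s\le C\cT$.

The energy
\[
\int\big[u_s^2+u_Y^2-(1+\lambda s+\sigma)u^2+u^4+\tfrac14(c^2\sigma^2+v^2)\big]dY
\]
has derivative $-\lambda\int u^2dY\le0$. Since $c>1$, the form $u^4-\sigma u^2+c^2\sigma^2/4$ is positive definite in $(u^2,\sigma)$. The ring has length $O(\lambda^{-1/2})$ in $Y$. Hence $(u,u_s,\sigma,v)$ has norm $O(\lambda^{-1/4})$ in $H^1\times(L^2)^3$. The nonlinearities $\sigma u$, $u^3$ and $uu_Y$ are bounded multilinear maps on this space, so the solution exists throughout, and the linearized flow has growth rate $O(\lambda^{-1/2})$. The Gronwall factor is only
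\begin{equation}\label{gron}
\exp(C\lambda^{-1/2}\cT)=\tau^{o(1)} .
\end{equation}
Each $Y$-derivative of the solution obeys the linearized equation, forced by products of lower derivatives. By induction, each is bounded by $\tau^{o(1)}$.

Define a lattice field $\tilde X$ from this solution by eq.~(\ref{ansatz}). On such a field, Taylor expansion reduces eq.~(\ref{exact}) to
\[
\dot p=q,\quad \dot q=j\partial_l^2p+(\varepsilon+\chi)p-2p^3,\quad \dot\chi=-2j\partial_lV,\quad \dot V=\partial_l(p^2-\tfrac12c^2\chi),
\]
with errors at most $h^4\tau^{o(1)}$. These are eqs.~(\ref{kgz}), so $\tilde X$ has a residual of that size.

Now use the norm $\|X\|_*^2=h^{-3}\sum_l(h^2p_l^2+|U_l|^2)$. It satisfies $\max|U|\le h^{3/2}\|X\|_*$ and, by the discrete Sobolev inequality, $\max|p|\le Ch\|X\|_*$. By~(\ref{mono}), $\mathcal N$ has Lipschitz constant $O(h\lambda^{-1/2})$ on a ball of radius $O(\lambda^{-1/4})$ containing $\tilde X$ and its unit neighborhood. By eq.~(\ref{modeE}), the linear flow grows at rate $O(h)$. The initial mismatch and the time-integrated residual both have norm at most $h\tau^{o(1)}$. Equation~(\ref{gron}) then gives $\|X-\tilde X\|_*\le h\tau^{o(1)}$, and hence
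\begin{equation}\label{close}
\Big|\frac{\rho}{2h}-u\Big|+\Big|\xi\nabla\Big(\frac{\rho}{2h}-u\Big)\Big|\le h^{1/2}\tau^{o(1)}
\end{equation}
at every site.

\textit{Step 3: one oscillation.} With $\sigma=\lambda w$, eqs.~(\ref{kgz}) imply
\begin{equation}\label{uw}
\begin{aligned}
u_{ss}-u+2u^3&=\lambda\big[(s+w)u+\tfrac14u_{xx}\big],\\
w_{ss}&=\tfrac14\lambda c^2w_{xx}-\tfrac14\gamma(u^2)_{xx}.
\end{aligned}
\end{equation}
Each point thus moves close to the separatrix of a double well. We use the classical idea of a separatrix map~\cite{Chirikov}, and keep $\gamma$ general.

In this step, limits are locally uniform in $x$ with all $x$-derivatives. The notation $f=\cO(\mu)$ means that each $x$-derivative of $f$ is locally bounded by $\mu$ times a power of $\cT$. Let $r=s-(n-1)\cT$. Suppose that at $r=-\cT/2$, on an open interval,
\begin{equation}\label{hyp}
A_\lambda\equiv\frac{u+u_r}{\sqrt\lambda}\to A,\qquad \frac{u-u_r}{\sqrt\lambda}\to B,\qquad w=\cO(1),\qquad w_r\to0 .
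\end{equation}
We claim that $u\to S(Ae^r)$ for bounded $r$. We also claim that, wherever $A\ne0$, conditions~(\ref{hyp}) hold again at $r=\cT/2$, with limits $A^+,B^+$ given by
\begin{equation}\label{map}
B^+=\frac1A,\qquad A^+B^+=AB+2-\frac{1+\gamma}{3}(\ln|A|)'' .
\end{equation}
For the first claim we work on $-\cT/2\le r\le C$. For the second we work on $|r|\le\cT/2$ and assume $A\neq0$. The estimates are the same in both cases.

Write $u=u_0+f$, where $u_0=S(A_\lambda e^r)$ solves $u_{rr}=u-2u^3$. Then
\[
f_{rr}-f+6u_0^2f=F\equiv\lambda\big[(s+w)u+\tfrac14u_{xx}\big]-6u_0f^2-2f^3 .
\]
With $Z=A_\lambda^2e^{2r}$, the homogeneous equation has the solutions
\[
\varphi_1=e^r\frac{1-Z}{(1+Z)^2},\qquad
\varphi_2=e^{-r}\frac{(1-Z)(Z^2-1+12rZ)+16Z}{2(1+Z)^2},
\]
whose Wronskian is one. We have $u_0,\varphi_1=\cO(\sech r)$ and $\varphi_2=\cO(\cosh r)$. At $r=-\cT/2$ we have $f=\cO(\lambda^{1/2})$, $f+f_r=\cO(\lambda^{3/2})$ and $\varphi_2+\varphi_{2,r}=\cO(\lambda^{1/2})$. The initial data therefore excite $\varphi_1$ and $\varphi_2$ with coefficients $\cO(\lambda)$.

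Put $\mu_{2i}=\lambda^i\sech r$ and $\mu_{2i+1}=\lambda^{i+1}\cosh r$. Since $\lambda\cosh^2r\le C$, we have $\mu_{i+1}\le C\mu_i$ and
\begin{equation}\label{green}
F=\cO(\lambda\mu_i)\ \Longrightarrow\ \varphi_2\int_{-\cT/2}^r\varphi_1F-\varphi_1\int_{-\cT/2}^r\varphi_2F=\cO(\mu_{i+1}),
\end{equation}
with the same bound for the $r$-derivative.

We iterate from $f^{(0)}=0$ and $w^{(-1)}=0$, imposing the true initial data on all later iterates. The function $w^{(i)}$ is obtained by integrating the second equation of~(\ref{uw}) with $w^{(i-1)}$ and $u_0+f^{(i)}$ on the right. The function $f^{(i+1)}$ is obtained from the source $F(f^{(i)},w^{(i)})$. Then $w^{(0)}=\cO(1)$, $f^{(1)}=\cO(\mu_1)$, and for $i\ge1$
\[
f^{(i)}-f^{(i-1)}=\cO(\mu_i),\qquad w^{(i)}-w^{(i-1)}=\cO(\lambda^{\lceil i/2\rceil}).
\]
To check the induction, note that the first bound changes $u^2$ by $\cO(\mu_i\sech r)$, which gives the second. Since $u_0f$ and $f^2$ are $\cO(\lambda)$, the two bounds change $F$ by $\cO(\lambda\mu_i)$, and~(\ref{green}) gives the next step. The $i$-th iterate thus solves eqs.~(\ref{uw}) up to $\cO(\lambda^{i/2})$. We complete it with a function $v^{(i)}$ by integrating the last equation of~(\ref{kgz}).

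The iteration loses derivatives, so we stop it at a finite $i$ and compare with the true solution. In the variables $u$, $u_s\pm u_Y$ and $c\sigma\pm v$, eqs.~(\ref{kgz}) are transport equations with constant speeds and polynomial sources. Their characteristics move by only $O(\sqrt\lambda\,\cT)\to0$ in $x$, so the comparison is local. For small $\lambda$, the iterate and its $Y$-derivatives are bounded independently of $i$. Gronwall's inequality along characteristics, over a time $\cT$, therefore costs a power of $\lambda$ that does not depend on $i$. The same holds for the differentiated equations. Any given $x$-derivative of the error is thus $O(\lambda^{i/2-K})$, with $K$ independent of $i$. Taking $i$ large, we obtain for the true solution
\begin{equation}\label{true}
f,\,f_r=\cO(\lambda\cosh r),\qquad w=\cO(1).
\end{equation}
This proves the first claim.

Now let $A\ne0$ and $\theta=\ln|A_\lambda|$, so that $u_0=\pm\sech(r+\theta)$. By eq.~(\ref{true}),
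\[
\partial_r[e^r(u-u_r)]=2e^ru_0^3+\cO(\lambda).
\]
The integral of the right side is $4/A_\lambda+\cO(\lambda)$, and the initial value of $e^r(u-u_r)$ is $\cO(\lambda)$. As $e^{\cT/2}=4/\sqrt\lambda$, we get $B^+=1/A$. Next, $u^2=u_0^2+\cO(\lambda)$, so
\begin{equation}\label{wr}
w_r=-\tfrac14\gamma\,\partial_x^2\tanh(r+\theta)+o(1),
\end{equation}
which tends to zero at $r=\cT/2$. Finally, the local energy $E=u_r^2-(1+\lambda s+\lambda w)u^2+u^4$ obeys exactly
\[
E_r=\lambda\big[\tfrac12u_ru_{xx}-(1+w_r)u^2\big].
\]
At both ends of the cycle, $E=-(u+u_r)(u-u_r)+\cO(\lambda^2)$. Inside the bracket, $u$ may be replaced by $u_0$ with an error $\cO(\lambda)$. We insert eq.~(\ref{wr}) and $u_{0,xx}=\theta''u_{0,r}+\theta'^2u_{0,rr}$. The terms in $\theta'^2$ are total derivatives. With $\int u_0^2dr=2$, $\int u_{0,r}^2dr=2/3$ and $\int u_0^4dr=4/3$, the change of $E$ is
\[
\lambda\big[\tfrac13\theta''-2+\tfrac13\gamma\theta''+o(1)\big].
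\]
This proves eq.~(\ref{map}).

It remains to iterate the map. Equation~(\ref{seed}) gives~(\ref{hyp}) for $n=1$ with $A_1=G$ and $B_1=0$, because $w_s=-v_x/(2\sqrt\lambda)\to0$. For $\gamma=2$, summing eq.~(\ref{map}) shows that the products $T_n=A_1\cdots A_n$ obey the Toda equation
\begin{equation}\label{toda}
\frac{T_{n+1}T_{n-1}}{T_n^2}=2n-(\ln|T_n|)'',\qquad T_0=1,\quad T_1=G .
\end{equation}
Hankel determinants $D_n=\det[\Gamma^{(i+i')}]_{i,i'=0}^{n-1}$ of any smooth function $\Gamma$ satisfy the classical identity $D_{n+1}D_{n-1}=D_nD_n''-D_n'^2$~\cite{Hirota}. Taking $\Gamma=Ge^{-x^2}$ shows that eq.~(\ref{hankel}) solves eq.~(\ref{toda}). Together with eq.~(\ref{close}), this proves the theorem.

Toda-type dynamics is familiar for trains of weakly overlapping solitons~\cite{Gorshkov}. The closest precedent for eq.~(\ref{map}) is due to Buckingham and Miller~\cite{BM}. Using inverse scattering, they showed that a similar recursion, with rational solutions, locates the kinks of the sine-Gordon equation near a separatrix. The present system is driven and randomly seeded, and the proof uses no integrability of the field equation.

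\textbf{Exact Scalings.}\ -\ We now deduce the two observables of ref.~\cite{Xu}. The bifurcation delay $b_d$ is the value of $\Omega_c-\Omega$ at which the spatial standard deviation of $\rho$ first reaches a threshold. Since the peak polarization $2h$ tends to zero, the threshold must shrink with $\tau$. We take any fixed multiple of the KZ scale $\tau^{-1/3}=h\lambda^{1/3}$. By eq.~(\ref{early}) it is not reached before $s=-\cT/2$. By eq.~(\ref{main}) it is exceeded at $s=0$. Therefore
\begin{equation}\label{delay}
b_d=\Omega_c\Big(\frac{3\Lambda}{2\Omega_c\tau_Q}\Big)^{2/3}\Big[1+O\Big(\frac{\ln\Lambda}{\Lambda}\Big)\Big].
\end{equation}

To count domains, we first show that, almost surely, the real zeros of $T_n$ are simple and distinct from those of $T_{n-1}$. By eqs.~(\ref{hankel}) and~(\ref{toda}), $T_n$ is a polynomial in the derivatives of $G$ with constant coefficients. It is therefore stationary and entire.

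As a polynomial in the $\Gamma^{(i)}$, $D_n$ is irreducible. Indeed, it is linear in $\Gamma^{(2n-2)}$ with coefficient $D_{n-1}$, so by induction any factorization would contain $D_{n-1}$. But for $n\ge2$ we have $D_{n-1}=0\ne D_n$ when only $\Gamma^{(n-1)}$ is nonzero. Moreover, $D_n$ divides neither $D_{n-1}$ nor $D_n'$, since the latter has the same degree as $D_n$ and contains $\Gamma^{(2n-1)}$. A multiple or shared zero thus requires the vector of derivatives of $G$ to meet a fixed algebraic set of codimension at least two.

This vector is a nondegenerate Gaussian. At a given $x$, it lies within $O(\delta)$ of a bounded part of the set with probability $O(\delta^2)$. A smooth path that meets the set must do so at one of $O(1/\delta)$ grid points. Letting $\delta\to0$ shows that the event has probability zero.

For $n=1$, convergence of the difference quotients now shows that the number of sign changes of $\rho_l$ equals the number of zeros of $G$ for all large $\tau$. For $n\ge2$ the theorem leaves out regions of width $o(\xi)$ around earlier walls. We therefore define the resolved domain number $N_d^{(n)}$ by counting sign changes on a grid of spacing $\delta\xi$, and letting $\tau\to\infty$ before $\delta\to0$. The count over all sites is at least as large. Equation~(\ref{main}) gives, run by run,
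\begin{equation}\label{count}
N_d^{(n)}=\#\{T_n=0\}+\#\{T_{n-1}=0\}.
\end{equation}
This fixes the joint distribution of the numbers and positions of the resolved walls. In the second oscillation all original walls are still present. In addition, reversed domains appear exactly on the intervals where $(\ln|G|)''>2$.

As $\cL\to\infty$, $G$ converges in law, locally uniformly in the complex plane, to
\[
G_\infty(x)=e^{-x^2/2}\sum_{i\ge0}\mathsf a_i\,x^i/\sqrt{i!},
\]
where the $\mathsf a_i$ are independent real standard Gaussians. The argument for simple zeros applies to $G_\infty$ as well, so zero counts converge in law. By Jensen's formula, $T_n$ has at most $\log_2(\max_{|x|\le2}|T_n(x)/T_n(0)|)$ zeros in the unit disk. This bound has a uniformly bounded second moment, so the mean counts converge too. Let $R_n/\pi$ be the limiting density of real zeros of $T_n$, and put $K_n=R_n+R_{n-1}$. For large $\cL$,
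\begin{equation}\label{number}
\langle N_d^{(n)}\rangle\simeq K_n\frac{L}{\pi\xi}=K_n\frac{L}{2\pi}\sqrt{\frac{\Omega_c}{J}}\,(\Omega_c\tau_Q)^{-1/3}\Big(\frac{3\Lambda}{2}\Big)^{-1/6}.
\end{equation}
The $K_n$ are pure numbers, because eq.~(\ref{toda}) contains no parameter. Rice's formula~\cite{AW} gives $K_1=R_1=1$, which is the Gaussian value~\cite{Moro}.

To find $K_2$ we again keep $\gamma$ general. By eq.~(\ref{map}), the new walls are the points at which $\Psi=1+(\ln|G_\infty|)''$ equals $\kappa=1+6/(1+\gamma)$. Rice's formula gives their density as $R_2/\pi=\langle|\Psi'|\,\delta(\Psi-\kappa)\rangle$. At $x=0$, with $\beta_i=\sqrt{i!}\,\mathsf a_i/\mathsf a_0$,
\[
\Psi=\beta_2-\beta_1^2,\qquad \Psi'=\beta_3-3\beta_1\Psi-\beta_1^3 .
\]
The three ratios have the joint Cauchy density $(\sqrt{12}\,\pi^2)^{-1}(1+\beta_1^2+\beta_2^2/2+\beta_3^2/6)^{-2}$. We integrate over $\beta_2$ and $\beta_3$, using $\int|y-\mu|(1+y^2)^{-2}dy=1+\mu\arctan\mu$. With $\beta=\beta_1$, this gives
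\[
R_2=\frac{2\sqrt3}{\pi}\int_{-\infty}^{\infty}\frac{1+\mu\arctan\mu}{Q}\,d\beta,
\]
where $Q=\beta^4+2(\kappa+1)\beta^2+\kappa^2+2$ and $\mu=\beta(\beta^2+3\kappa)/\sqrt{3Q}$. The function $2\sqrt3\,\mu/Q$ is the derivative of $-(\beta^2+\kappa+2)/\sqrt Q$. Integration by parts contributes a boundary term $-1$ to $R_2$ and leaves a rational integrand:
\begin{equation}\label{K2gen}
K_2=1+R_2=\frac{\sqrt3}{\pi}\int_{-\infty}^{\infty}\frac{\beta^4+6\beta^2+3(\kappa^2+2\kappa+2)}{3Q+\beta^2(\beta^2+3\kappa)^2}\,d\beta .
\end{equation}
For the condensates $\gamma=2$ and $\kappa=3$, so
\begin{equation}\label{K2}
K_2=\frac{\sqrt3}{\pi}\int_{-\infty}^{\infty}\frac{\beta^4+6\beta^2+51}{\beta^6+21\beta^4+105\beta^2+33}\,d\beta=1.587\ldots
\end{equation}
The value follows from the residues at $\beta\approx0.58016\,i$, $2.71704\,i$ and $3.64433\,i$.

For a single undamped $\phi^4$ field with the same seed, $\gamma=0$ and $\kappa=7$, and eq.~(\ref{K2gen}) gives $K_2=1.277\ldots$. The Goldstone mode thus roughly doubles the number of new walls, although it affects neither the exponents nor $K_1$.

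Since $\Lambda$ is proportional to $\ln\tau$ at leading order, eqs.~(\ref{delay}) and~(\ref{number}) give $b_1=1/3$ and $b_2=2/3$. The KZ relations $b_1=\nu/(1+\nu z)$ and $b_2=1/(1+\nu z)$ then return $\nu=1/2$ and $z=1$ exactly. The logarithms, and with them the noise strength, cancel in the combination
\begin{equation}\label{ratio}
\frac{2\pi\langle N_d^{(n)}\rangle}{L}\sqrt{J\tau_Q}\,\Big(\frac{b_d}{\Omega_c}\Big)^{1/4}\longrightarrow K_n ,
\end{equation}
where the limit~(\ref{limit}) is followed by $\cL\to\infty$.

\textbf{Experimental Possibility.}\ -\ The transition has been realized, with spatially resolved polarization, in rubidium and sodium condensates~\cite{Nicklas,Cominotti}. Equation~(\ref{ratio}) contains no fitting parameter, and $K_2$ is simply the ratio of the domain counts in the second and first oscillations.

The range of the result should be kept in mind. It concerns mean-field evolution of Gaussian noise. The condition $\alpha>7/3$ is used in the deterministic estimate~(\ref{duh}). We expect that large $\tau$ and $\Lambda$ suffice, but have not proved this. The approach to the limit is logarithmic: vacuum noise with $\bar n=10^4$, $j=1$ and $\tau=10^3$ gives only $\Lambda\approx6$, so sizable corrections should be expected in experiments. Finally, $n$ is fixed in the limit, and the theorem does not determine the domain number after late-time coarsening.

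\textbf{Conclusion.}\ -\ We have derived the KZ dynamics of an array of coupled binary BECs from its nonlinear lattice equation, in the limit of slow quenches and weak noise. The two fitted exponents of ref.~\cite{Xu} are replaced by the asymptotic laws~(\ref{delay}) and~(\ref{number}), and by the explicit profile~(\ref{main}). Saturation does not freeze the Gaussian domain pattern: each oscillation advances it by one step of the Toda equation. The first step raises the mean resolved domain number by the factor $K_2=1.587\ldots$, which distinguishes the condensates from a scalar field with the same critical exponents. The behavior of $K_n$ at large $n$ remains open.

\end{document}
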